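\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{dsfont}
\usepackage{times}
\usepackage[margin=60pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathds{1}}

\begin{document}

\title[Short proofs for random walks with drift $\rho x^{\alpha}/t^{\beta}$]
{Short proofs of recurrence and transience for random walks with drift $\rho x^{\alpha}/t^{\beta}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ngoc and Nguyen [arXiv:2609.11046] proved that a random walk on $\R_+$ with conditional drift at most $\rho x^\alpha t^{-\beta}$ is recurrent when $-1<\alpha<1$ and $2\beta\ge1+\alpha$, answering a question of Menshikov and Volkov. We deduce their theorem from one drift inequality: a fixed non-negative function of $X_t/\sqrt t$ loses at least $c/t$ in conditional mean at each step taken away from the origin. The proof uses no second moment assumption. A second Lyapunov function gives their transience theorem for $2\beta<1+\alpha$, with the stronger conclusion $X_t/\sqrt t\to\infty$.
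\end{abstract}

\maketitle

\section{Introduction}
\subsection{Model description and main results}
We write $\R_+=[0,\infty)$, $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. Consider a sequence $(X_t)_{t\ge0}$ of $\R_+$-valued random variables, adapted to a filtration $(\F_t)_{t\ge0}$, with $X_0$ deterministic. It need not be Markov. Its increments and its conditional drift are
\[
\Delta_{t+1}:=X_{t+1}-X_t,\qquad \mu_t:=\E(\Delta_{t+1}\mid\F_t).
\]
A level $a>0$ is fixed throughout. The process is called
\begin{itemize}
\item \textit{recurrent} when, almost surely, $X_t<a$ for infinitely many $t$;
\item \textit{transient} when $X_t\to\infty$ almost surely.
\end{itemize}

Walks whose drift is of order $\rho X_t^\alpha/t^\beta$ were introduced by Menshikov and Volkov \cite{MV} in connection with Friedman's urn. For Markov processes with bounded, non-degenerate increments, they showed that the line $2\beta=1+\alpha$ separates recurrence from transience. They left open what happens on this line for $0<|\alpha|<1$.

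At the two ends of the critical segment the answer depends on $\rho$. The point $(\alpha,\beta)=(-1,0)$ is Lamperti's problem \cite{Lamperti,MPW}, and the point $(1,1)$ corresponds to Friedman's urn and the elephant random walk \cite{ST}.

For the analogous diffusion, Gradinaru and Offret \cite{GO} proved recurrence in the interior of the segment for every $\rho>0$. They observed that $X_t/\sqrt t$, viewed in the time $\log t$, is then an ergodic diffusion. Limit theorems for related walks in $\R^d$, under stronger moment and covariance assumptions, are given in \cite{NNlimit}.

The discrete problem was solved by Ngoc and Nguyen \cite{NN}. Their hypotheses on the increments are the following.
\begin{itemize}
\item[(H1)] To each $\varepsilon>0$ corresponds a constant $L<\infty$ with $\E(\Delta_{t+1}^2\1_{\{|\Delta_{t+1}|>L\}}\mid\F_t)\le\varepsilon$ a.s.\ for all $t\ge0$.
\item[(H2)] For some constant $B>0$ and all $t\ge0$, $\E(\Delta_{t+1}^2\mid\F_t)\ge B$ a.s.\ on $\{X_t\ge a\}$.
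\end{itemize}
The purpose of this note is to give much shorter proofs of the two theorems of \cite{NN}. We need only two consequences of (H1) and (H2).
\begin{itemize}
\item[(M1)] Every $X_t$ is integrable and, for some constant $b>0$ and all $t\ge0$, $\E(|\Delta_{t+1}|\mid\F_t)\ge b$ a.s.\ on $\{X_t\ge a\}$.
\item[(M2)] For some constant $K<\infty$ and all $t\ge0$, $\E(\Delta_{t+1}^2\mid\F_t)\le K$ a.s.
\end{itemize}
To derive them, take $L>0$ from (H1) with $\varepsilon=B/2$ and note that
\[
\Delta_{t+1}^2\le\min\{L^2,L|\Delta_{t+1}|\}+\Delta_{t+1}^2\1_{\{|\Delta_{t+1}|>L\}}.
\]
Conditioning on $\F_t$ gives (M2) with $K=L^2+B/2$, hence integrability, and (M1) with $b=B/(2L)$.

The first result contains the main theorem of Ngoc and Nguyen \cite[Theorem~1.1]{NN}.

\begin{theorem}\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}, or just \textup{(M1)}. Let $-1<\alpha<1$, $\beta\ge(1+\alpha)/2$, $\rho>0$ and $t_0\ge1$ be constants such that
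\begin{equation}\label{eq:upper}
\mu_t\le\rho X_t^\alpha t^{-\beta}\quad\text{a.s.\ on }\{X_t\ge a\},\quad\text{for all }t\ge t_0.
\end{equation}
Then $\P(X_t<a\text{ infinitely often})=1$.
\end{theorem}

Lower bounds such as (M1) are a classical form of non-degeneracy in martingale theory; see Gundy \cite{Gundy}. One cannot replace (M1) by (H2) and (M2). Indeed, if $X_0=a+1$ and the $\Delta_t$ are independent and centered with values in $\{-2^{-t},2^t\}$, then $\E\Delta_t^2=1$ but $X_t>a$ for all $t$.

For transience one must also control the time spent in $[0,a]$. Starting from $\zeta_0:=0$, define for $j\ge1$
\[
\sigma_j:=\inf\{t>\zeta_{j-1}:X_t\le a\},\qquad \zeta_j:=\inf\{t\ge\sigma_j:X_t>a\}.
\]
The $j$-th sojourn in $[0,a]$ has length $R_j:=\zeta_j-\sigma_j$ if $\sigma_j<\infty$, and we put $R_j:=0$ otherwise. The third hypothesis of \cite{NN} is:
\begin{itemize}
\item[(H3)] For some constant $C<\infty$ and all $j\ge1$, $\E(R_j\mid\F_{\sigma_j})\le C$ a.s.\ on $\{\sigma_j<\infty\}$.
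\end{itemize}
The second result contains \cite[Theorem~1.2]{NN}, whose conclusion is $X_t\to\infty$ a.s.

\begin{theorem}\label{thm:transience}
Assume \textup{(H1)} and \textup{(H2)}, or just \textup{(M1)} and \textup{(M2)}. Assume also \textup{(H3)}. Let $-1<\alpha<1$, $0\le\beta<(1+\alpha)/2$, $\rho>0$ and $t_0\ge1$ be constants such that
\begin{equation}\label{eq:lower}
\mu_t\ge\rho X_t^\alpha t^{-\beta}\quad\text{a.s.\ on }\{X_t\ge a\},\quad\text{for all }t\ge t_0.
\end{equation}
Then $X_t/\sqrt t\to\infty$ almost surely. In particular, $(X_t)$ is transient.
\end{theorem}

\subsection{Strategies of the proof}
The proofs in \cite{MV} and \cite{NN} proceed by repeated trials. For recurrence, one shows that the walk keeps returning to the scale $\sqrt t$, solves a gambler's ruin problem on a random interval after each return, and iterates along a sequence of stopping times. Here each theorem follows instead from a one-step inequality and the divergence of $\sum 1/t$.

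\textit{Recurrence.} As in \cite{GO}, we look at $Z_t=X_t/\sqrt t$. Its drift is at most $(\rho Z_t^\alpha-Z_t/4)/t$, which is below $-1/t$ when $Z_t$ exceeds a constant $M$. We apply a concave function $f$ that is linear above $M$ and is curved enough below $M$ to cancel the drift there. Then $f(Z_t)$ has drift at most $-c/t$ on all of $\{X_t\ge a\}$, and the argument of Foster's criterion \cite{Foster} finishes the proof.

On $[0,M]$, our $f$ is the scale function $\int_0^z\exp(-\mathrm{const}\cdot y^{1+\theta})\,{\rm d}y$, with $\theta=\min\{\alpha,0\}$, that Ngoc and Nguyen use for their ruin estimate \cite[Lemma~2.2]{NN}. We use it in two different ways. First, we continue it linearly and evaluate it at $X_t/\sqrt t$, which removes the need for trials. Second, we exploit its curvature on downward steps only. The resulting Taylor bound holds for jumps of every size, so nothing has to be truncated.

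\textit{Transience.} We use $V_t=t/(t+W_t^2)$, where $W_t=(X_t-a)^+$. This is a bounded variant of the process $t/X_t^2$ of \cite{MV}, and it cannot increase during a sojourn in $[0,a]$. Outside $[0,a]$ its drift is at most $-cV_t^2/t$, up to a summable error. The almost supermartingale argument of Robbins and Siegmund \cite{RS} then shows that $V_t\to0$, provided the walk spends enough time outside $[0,a]$. We obtain this from (H3) by counting sojourns, in the spirit of the proof of \cite[Lemma~2]{MV}.

The works just mentioned are cited for credit only. The proofs use nothing beyond basic measure theory and, in Section~\ref{sec:transience}, the convergence of non-negative supermartingales.

\subsection*{AI disclosure} This note, including its proofs, was written by an AI system.

\section{Recurrence}\label{sec:recurrence}

We begin with the one-sided Taylor bound.

\begin{lemma}\label{lem:taylor}
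Let $k:(0,\infty)\to\R_+$ be non-increasing and integrable, and set
\[
f(z):=\int_0^z\exp\Big(-\int_0^yk(u)\,{\rm d}u\Big){\rm d}y,\qquad c:=\exp\Big(-\int_0^\infty k(u)\,{\rm d}u\Big)>0.
\]
Then $0\le f(z)\le z$ and $f'(z)\ge c$ on $\R_+$, and for all $z>0$ and $h\ge-z$,
\begin{equation}\label{eq:taylor}
f(z+h)-f(z)\le f'(z)\Big(h-\tfrac12k(z)(h^-)^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from $c\le f'\le1$. For $y\ge z$ we have $f'(y)\le f'(z)$, while for $0\le y\le z$,
\[
f'(y)=f'(z)\exp\Big(\int_y^zk(u)\,{\rm d}u\Big)\ge f'(z)\big(1+k(z)(z-y)\big).
\]
Integrating in $y$ between $z$ and $z+h$ gives \eqref{eq:taylor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta:=\min\{\alpha,0\}$. As $\alpha<1$, there is $M>0$ with $1+\rho z^\alpha\le z/4$ for $z>M$. On $(0,M]$, the function $1+\rho z^\alpha$ is at most a constant times $z^\theta$. Hence, for a large constant $A$, the function $k(z):=Az^\theta\1_{\{z\le M\}}$ satisfies
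\begin{equation}\label{eq:k}
\rho z^\alpha-\frac z4-\frac{b^2}{64}\,k(z)\le-1\quad\text{for all }z>0.
\end{equation}
Since $-1<\theta\le0$, Lemma~\ref{lem:taylor} applies to $k$ and provides $f$ and $c$.

Put $Z_t:=X_t/\sqrt t$ for $t\ge1$. From $\sqrt{t/(t+1)}\le1-\frac1{2(t+1)}\le1-\frac1{4t}$ we get
\[
D_t:=Z_{t+1}-Z_t\le\frac{\Delta_{t+1}}{\sqrt{t+1}}-\frac{Z_t}{4t}.
\]
For $t\ge t_0$, on $\{X_t\ge a\}$, the bounds \eqref{eq:upper} and $\beta\ge(1+\alpha)/2$ give $\mu_t\le\rho Z_t^\alpha/\sqrt t$. Therefore
\begin{equation}\label{eq:first}
\E(D_t\mid\F_t)\le\frac1t\Big(\rho Z_t^\alpha-\frac{Z_t}4\Big).
\end{equation}
If moreover $Z_t\le M$, then $\mu_t\le\rho\max\{a^\alpha t^{-(1+\alpha)/2},M^\alpha t^{-1/2}\}$. This is at most $b/2$ once $t$ is at least some constant $T\ge t_0$. For such $t$, (M1) yields
\[
\E(\Delta_{t+1}^-\mid\F_t)=\tfrac12\big(\E(|\Delta_{t+1}|\mid\F_t)-\mu_t\big)\ge b/4.
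\]
Since $D_t^-\ge\Delta_{t+1}^-/\sqrt{2t}$, Jensen's inequality gives
\begin{equation}\label{eq:second}
\E\big((D_t^-)^2\mid\F_t\big)\ge\frac{b^2}{32t}\quad\text{on }\{X_t\ge a,\ Z_t\le M\}.
\end{equation}
Now take $z=Z_t$ and $h=D_t$ in \eqref{eq:taylor}, and recall that $k$ vanishes above $M$. By \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:k}, for $t\ge T$ and a.s.\ on $\{X_t\ge a\}$,
\begin{equation}\label{eq:key}
\E\big(f(Z_{t+1})-f(Z_t)\mid\F_t\big)\le\frac{f'(Z_t)}t\Big(\rho Z_t^\alpha-\frac{Z_t}4-\frac{b^2}{64}\,k(Z_t)\Big)\le-\frac ct.
\end{equation}

Fix an integer $m\ge T$ and let $\tau:=\inf\{t\ge m:X_t<a\}$. Multiply \eqref{eq:key} by $\1_{\{\tau>t\}}$, take expectations and sum over $m\le t<n$. This gives
\[
c\,\P(\tau=\infty)\sum_{t=m}^{n-1}\frac1t\le\E f(Z_m)-\E f(Z_{n\wedge\tau})\le\E Z_m<\infty.
\]
Letting $n\to\infty$, we find $\P(\tau=\infty)=0$. As $m$ is arbitrarily large, $X_t<a$ infinitely often almost surely.
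\end{proof}

\section{Transience}\label{sec:transience}

The first lemma plays the role of Lemma~\ref{lem:taylor} for the function $\varphi(x):=1/(1+x^2)$.

\begin{lemma}\label{lem:phi}
For all real $x$ and $h$,
\[
\varphi(x+h)-\varphi(x)\le\varphi(x)^2\Big(-2xh+8x^2h^2-\tfrac12h^2\1_{\{|h|\le1/2\}}\Big).
\]
\end{lemma}

\begin{proof}
Let $y:=x+h$. The identity $v^{-1}-u^{-1}=u^{-2}\big(u-v+(v-u)^2/v\big)$, with $u=1+x^2$ and $v=1+y^2$, reads
\[
\varphi(y)-\varphi(x)=\varphi(x)^2\big(-2xh+h^2(Q-1)\big),\qquad Q:=\frac{(x+y)^2}{1+y^2}.
\]
The Cauchy--Schwarz inequality gives $Q\le1+x^2$. If $|h|\le1/2$, we also have $Q\le(2x+h)^2\le8x^2+1/2$.
\end{proof}

The second lemma is the only place where (H3) is used.

\begin{lemma}\label{lem:time}
Under \textup{(H3)}, $\sum_{t\ge1}t^{-1}\1_{\{X_t>a\}}=\infty$ almost surely.
\end{lemma}

\begin{proof}
Every sojourn in $[0,a]$ is a.s.\ finite, so the times $t\ge1$ with $X_t>a$ form an infinite sequence $u_1<u_2<\cdots$. Each sojourn is immediately followed by one of these times. Hence at most $n$ sojourns precede $u_n$, and $u_n\le n+R_1+\dots+R_n$. Thus $\E u_n\le(1+C)n$, and Fatou's lemma gives $\liminf_n u_n/n<\infty$ a.s. It follows that the block sums $\sum_{n/2<j\le n}1/u_j\ge n/(2u_n)$ do not tend to zero, so $\sum_j1/u_j$ diverges.
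\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transience}]
Let $W_t:=(X_t-a)^+$ and $V_t:=\varphi(W_t/\sqrt t)\in(0,1]$. Put
\[
K':=8K+2,\qquad\kappa:=\frac{1-\beta}{1-\alpha},\qquad\delta:=\kappa-\frac12.
\]
The assumption $2\beta<1+\alpha$ means that $\delta>0$.

\textit{Step 1.} We show that, for all $t$ at least some constant $T\ge t_0$,
\begin{equation}\label{eq:key2}
\E(V_{t+1}-V_t\mid\F_t)\le\frac{K'}{t^{1+\delta}}-\frac{b^2}{64}\,\frac{V_t^2}t\,\1_{\{X_t>a\}}\quad\text{a.s.}
\end{equation}
On $\{X_t\le a\}$ this holds because $V_{t+1}\le1=V_t$, so we work on $\{X_t>a\}$. There the increment $D:=W_{t+1}-W_t=\max\{\Delta_{t+1},-W_t\}$ satisfies $D\ge\Delta_{t+1}$ and $\Delta_{t+1}^+\le|D|\le|\Delta_{t+1}|$. Since $\mu_t\ge0$, (M1) and (M2) give
\[
\E(D\mid\F_t)\ge\mu_t,\qquad\E(D^2\mid\F_t)\le K,\qquad\E(|D|\mid\F_t)\ge b/2.
\]
Set $x:=W_t/\sqrt{t+1}$ and $h:=D/\sqrt{t+1}$, so that $V_{t+1}=\varphi(x+h)$. For large $t$,
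\[
\E\big(|D|\1_{\{|h|\le1/2\}}\mid\F_t\big)\ge\frac b2-\frac{2K}{\sqrt{t+1}}\ge\frac b4,
\]
and so $\E(D^2\1_{\{|h|\le1/2\}}\mid\F_t)\ge b^2/16$ by Jensen's inequality. Also,
\[
0\le\varphi(x)-V_t=\varphi(x)V_t\,\frac{x^2}t\le\varphi(x)^2\,\frac{2x^2}{t+1}.
\]
Together with Lemma~\ref{lem:phi}, these bounds yield
\begin{equation}\label{eq:V}
\E(V_{t+1}-V_t\mid\F_t)\le\frac{\varphi(x)^2}{t+1}\Big(K'x^2-2W_t\mu_t-\frac{b^2}{32}\Big).
\end{equation}

Now $x^2\le W_tX_t/t$. By \eqref{eq:lower}, we thus have $K'x^2\le2W_t\mu_t$ unless $X_t>(2\rho/K')^{1/(1-\alpha)}t^\kappa$. In the latter case $x^2\ge t^\delta$ for large $t$, because $2\kappa-1=2\delta$, and then $\varphi(x)^2x^2\le x^{-2}\le t^{-\delta}$. In both cases,
\[
\varphi(x)^2\big(K'x^2-2W_t\mu_t\big)\le K't^{-\delta}.
\]
Since $\varphi(x)\ge V_t$ and $t\le t+1\le2t$, \eqref{eq:V} implies \eqref{eq:key2}.

\textit{Step 2.} By \eqref{eq:key2}, the process $V_t+K'\sum_{s\ge t}s^{-1-\delta}$, $t\ge T$, is a non-negative supermartingale. Hence $V_t$ converges a.s.\ to a limit $V_\infty$. Taking expectations in \eqref{eq:key2} and summing, we also get
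\[
\frac{b^2}{64}\,\E\sum_{t\ge T}\frac{V_t^2}t\,\1_{\{X_t>a\}}\le1+K'\sum_{t\ge T}t^{-1-\delta}<\infty.
\]
By Lemma~\ref{lem:time}, the series on the left diverges a.s.\ on $\{V_\infty>0\}$. Therefore $V_\infty=0$ a.s., that is, $X_t/\sqrt t\to\infty$ almost surely.
\end{proof}

\end{document}
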